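\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}.}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Eqs}[2]{Eqs.~(\ref{#1}) and (\ref{#2})}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{\bf Short-time scaling of growing interfaces\\ up to the roughening transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-time height correlations of an initially flat interface are determined,
without perturbation theory, for a lattice Kardar-Parisi-Zhang (KPZ) equation in
$d\ge3$ substrate dimensions. The results cover every noise strength up to and
including the roughening transition. The short-time exponent is shown to be
$\theta=1+\frac d2\max(2-p^*,0)$, where $p^*$ is the tail exponent of the
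exponentiated height. At the transition this gives $\theta=d/2$, and the dynamic
exponent is $z=2$. The relation $\theta=(d+4)/z-2$, obtained by Krech from the
renormalization group, is thus proved at a critical point in more than one
dimension. Below the transition the Edwards-Wilkinson value $\theta=1$ holds only
up to the threshold where the second moment of the exponentiated height diverges.
Between the two thresholds $\theta$ increases continuously from $1$ to $d/2$. In
the whole smooth phase the correlation function is found up to constant factors.
\end{abstract}

\section{Introduction}

A surface that grows from a flat substrate keeps a record of its early history for
a long time. For a height function $h(x,t)$ over a $d$-dimensional substrate this
memory is measured by
\begin{equation}\label{Cdef}
C(x,t,s)={\rm Cov}\big(h(x,t),h(0,s)\big),\qquad t\ge s,
\end{equation}
and by its spatial Fourier transform $\hat C(q,t,s)$. Dynamic scaling asserts that
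\begin{equation}\label{scal}
\hat C(q,t,s)\simeq t^{(d+2\alpha)/z}F(|q|^zt,s/t),\qquad
F\sim(s/t)^\theta\quad\mbox{for }s\ll t .
\end{equation}
Here $\alpha$ is the roughness exponent, $z$ the dynamic exponent, and $\theta$ the
{\em short-time} exponent. In critical relaxation the analogue of $\theta$ is in
general independent of the stationary exponents \cite{JSS}.

The standard model of local growth is the KPZ equation \cite{KPZ}
\begin{equation}\label{KPZ}
\partial_th=\nu\nabla^2h+\tfrac\lambda2(\nabla h)^2+\eta ,
\end{equation}
where $\eta$ is Gaussian noise of strength $2D$. For this equation Krech
\cite{Krech} found that $\theta$ is not independent (see also Ref.~\cite{Krug}):
\begin{equation}\label{rel}
\theta=(d+2\alpha)/z .
\end{equation}
His analysis allows two possibilities. At the Edwards-Wilkinson (EW) fixed point
one has $z=2$, $\alpha=(2-d)/2$, and $\theta=1$. At a fixed point with nonzero
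coupling one has $\alpha+z=2$, and hence
\begin{equation}\label{Krech}
\theta=(d+4)/z-2 .
\end{equation}
The derivation proceeds order by order in the coupling, and Ref.~\cite{Krech}
points out that it is not a proof for $d\ge2$. In the language of aging,
\Eq{rel} says that the autocorrelation exponent $\lambda_C$ equals $d$
\cite{KK,HNP}.

The case $d=1$, where $\theta=4/3$, has since been studied in detail. The exponent
was observed in turbulent liquid crystals \cite{TS}, explained through a
variational problem \cite{FS}, and proved for exponential last passage percolation
\cite{BGZ}. Related results exist for the inverse-gamma polymer \cite{Shen} and,
at large spatial separation, for the KPZ fixed point \cite{CP}. The proofs rely on
exact solvability, which is not available in higher dimensions.

For $d\ge3$ the interface is smooth at weak noise and undergoes a roughening
transition at a critical noise strength $\sigma_c$. Scaling arguments and the
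renormalization group predict $z=2$ and $\alpha=0$ there \cite{DK,FT}, so that
\Eq{Krech} predicts $\theta=d/2$. EW fluctuations have been proved at small noise
\cite{MU,DGRZ}, and then up to the threshold $\sigma_2<\sigma_c$ at which the
second moment of $e^h$ diverges \cite{CNN,LZ}. The interval $[\sigma_2,\sigma_c]$
has become accessible through the work of Junk and Lacoin on directed polymers
\cite{JLtail,JLcrit,Jllt}. They showed that $e^h$ has a power-law tail with an
exponent $p^*$, and that $p^*=1+2/d$ at $\sigma_c$.

The result closest to ours concerns {\em typical} fluctuations. For
$\sigma>\sigma_2$ the average of $e^h$ over a region of size $\sqrt t$ fluctuates
on the scale $t^{-\zeta+o(1)}$, with $\zeta=d/2-(d+2)/(2p^*)$
\cite{Jfluc,JLtail}. Below the transition the average of $h$ behaves in the same
way \cite{JN}. This does not determine the correlation function. We shall find
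that the equal-time covariance at distance $\sqrt t$ is of order $t^{-p^*\zeta}$,
which is much larger than $t^{-2\zeta}$. To our knowledge neither $\alpha$, as
defined by \Eq{scal}, nor $\theta$ has been determined before for
$\sigma_2\le\sigma\le\sigma_c$.

In this paper $\theta$ is obtained for all $\sigma\le\sigma_c$. Section II
introduces the model, states the results, and derives upper bounds from an exact
representation of $C$. The matching lower bounds are proved in Sec.~III for the
smooth phase and in Sec.~IV at the transition. Section V contains a summary, and
three appendices supply the auxiliary estimates.

\section{Lattice KPZ equation}

Let $d\ge3$ and let $\omega(x,t)$, with $x\in\mathbb Z^d$ and $t=1,2,\dots$, be
independent standard Gaussian variables. We study the growth rule
\begin{equation}\label{model}
h(x,t)=\ln\Big[\frac1{2d}\sum_{|e|=1}e^{h(x+e,t-1)}\Big]
+\sigma\omega(x,t)-\frac{\sigma^2}2,\qquad h(x,0)=0 .
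\end{equation}
A gradient expansion gives \Eq{KPZ} with $\nu=1/(2d)$, $\lambda=1/d$, and
$2D=\sigma^2$. We write $x\equiv n$ if $|x|_1-n$ is even. The space-time lattice
consists of two independent sublattices, so $C(x,t,s)=0$ unless $x\equiv t-s$.

The symbols $\lesssim$ and $\gtrsim$ denote inequalities up to positive constants
that depend only on $d$, $\sigma$, and auxiliary exponents. The symbol $\asymp$
means that both hold. The $n$-step kernel $G_n$ of simple random walk obeys the
standard bounds \cite{Barlow}
\begin{equation}\label{heat}
\begin{aligned}
G_n(x)&\lesssim(n+1)^{-d/2}e^{-c|x|^2/(n+1)},\\
G_n(x)&\gtrsim n^{-d/2}e^{-c_1|x|^2/n}\qquad(n\ge1,\ |x|_1\le n,\ x\equiv n).
\end{aligned}
\end{equation}

The field $Z=e^h$ solves the linear recursion
\begin{equation}\label{SHE}
Z(y,r)=w(y,r)\,U(y,r),\qquad U(\cdot,r)=G_1*Z(\cdot,r-1),\qquad
w=e^{\sigma\omega-\sigma^2/2}.
\end{equation}
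Let $K(x,t|y,r)$ be the solution started at time $r$ from a unit mass at $y$. It
depends only on the noise after time $r$, and its mean is $G_{t-r}(x-y)$. The
quantities $W_n(x)=K(x,n|0,0)$ and $W_n=\sum_xW_n(x)$ are the partition functions
of a directed polymer. The sequence $W_n$ is a martingale, and we call its limit
$W_\infty$. By time reversal, $U(y,r)$ has the law of $W_{r-1}$. Put
\begin{equation}
p^*=p^*(\sigma)=\sup\{p:\ \sup\nolimits_n\E W_n^p<\infty\}.
\end{equation}
We use three published results.
\begin{itemize}
\item[(a)] There are thresholds $0<\sigma_2<\sigma_c<\infty$ such that $W_n$ is
bounded in $L^2$ exactly for $\sigma<\sigma_2$, and $W_\infty>0$ almost surely
exactly for $\sigma\le\sigma_c$. The function $p^*$ is continuous on
$[\sigma_2,\sigma_c]$, with $p^*(\sigma_2)=2$ and $p^*(\sigma_c)=1+2/d$
(Ref.~\cite{JLcrit} and Sec.~1 of Ref.~\cite{Jllt}).
\item[(b)] For $0<\sigma\le\sigma_c$ and large $u$ (Theorem 2.1 of
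Ref.~\cite{JLtail}),
\[
\Prob(W_\infty>u)\asymp\Prob(\sup\nolimits_nW_n>u)\asymp
\Prob(\sup\nolimits_{n,x}W_n(x)>u)\asymp u^{-p^*}.
\]
\item[(c)] If $1+2/d<p<\min(p^*,2)$, there is $b>0$ such that
$\|W_n(x)\|_p\lesssim G_n(x)$ for all $|x|\le bn$ (Theorem 1.1(i) of
Ref.~\cite{Jllt}).
\end{itemize}
Appendix A shows that $p^*$ is strictly decreasing on $(0,\sigma_c]$ and that
\begin{equation}\label{neg}
\sup\nolimits_t\E Z(x,t)^{-k}<\infty\qquad\mbox{for all }k>0,\ \sigma\le\sigma_c .
\end{equation}

To state the results, define
\begin{equation}\label{psi}
\psi(n)=\begin{cases}n,&\sigma<\sigma_2,\\ n\ln(n+1),&\sigma=\sigma_2,\\
n^{1+\frac d2(2-p^*)},&\sigma_2<\sigma\le\sigma_c,\end{cases}
\end{equation}
and let $\xi^2(t,s)=\sum_x|x|^2C(x,t,s)/\sum_xC(x,t,s)$ be the squared correlation
length.

\medskip\noindent
{\bf Theorem 1 (smooth phase).} {\em Let $0<\sigma<\sigma_c$. There are constants
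$\ell_0$, $s_0$, and $q_0>0$ with the following properties. For $t\ge s$,
$|x|^2\le t$, and $x\equiv t-s$, put $R=1+t-s+|x|^2$ and $\ell=\min(s,R)$. If
$\ell\ge\ell_0$, then
\begin{equation}\label{T1}
C(x,t,s)\asymp R^{-d/2}\psi(\ell).
\end{equation}
For $t\ge s\ge s_0$ and $|q|^2t\le q_0$,
\begin{equation}\label{T1q}
\hat C(q,t,s)\asymp\psi(s).
\end{equation}
If $t\ge2s$ and $s\ge s_0$, then $\xi^2(t,s)\asymp t$.}

\medskip\noindent
{\bf Theorem 2 (roughening transition).} {\em Let $\sigma=\sigma_c$ and
$\varepsilon>0$. For $t\ge s\ge s_0(\varepsilon)$ and
$|q|^2t\le s^{-\varepsilon}$,
\begin{equation}\label{T2}
s^{d/2-\varepsilon}\le\hat C(q,t,s)\lesssim s^{d/2}.
\end{equation}
If $t\ge2s$ and $s\ge s_0(\varepsilon)$, then
$ts^{-\varepsilon}\le\xi^2(t,s)\le ts^{\varepsilon}$.}

\medskip
The following picture motivates \Eq{psi} but is not used in the proofs. Peaks of
$Z$ of height $u$ appear at a rate $u^{-p^*}$ and then spread diffusively. A peak
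with $u=s^{d/2}$ raises $h$ by an amount of order one on $u$ sites. Higher peaks
do little more, because $h$ is the logarithm of $Z$. Peaks therefore contribute
$s\,u^{2-p^*}$ to $\hat C$, and this exceeds the EW term $s$ when $p^*<2$.

The proofs start from the Clark-Ocone formula \cite{Nualart}, which was used for
KPZ fluctuations in Ref.~\cite{DGRZ}. Write $\omega(y,r)=B_y(r)-B_y(r-1)$ with
independent Brownian motions $B_y$. Let $\F_\tau$ be their filtration and
$\E_\tau=\E[\,\cdot\,|\F_\tau]$. For $r-1<\tau<r$ split the weight as
$w(y,r)=w^-_\tau(y)w^+_\tau(y)$, where $w^-_\tau(y)=\E_\tau w(y,r)$, and define
\begin{equation}
V_\tau(y)=U(y,r)\,w^-_\tau(y),\qquad Y_\tau(x,t|y)=w^+_\tau(y)\,K(x,t|y,r).
\end{equation}
Then $V_\tau$ is $\F_\tau$-measurable, while $Y_\tau$ is independent of $\F_\tau$
and has mean $G_{t-r}(x-y)$. Moreover $Z(x,t)=\sum_yV_\tau(y)Y_\tau(x,t|y)$. The
height is a smooth function of finitely many $\omega$'s, with
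$\partial h(x,t)/\partial\omega(y,r)=\sigma V_\tau(y)Y_\tau(x,t|y)/Z(x,t)$. The
Clark-Ocone formula and the It\^o isometry give
\begin{equation}\label{CO}
C(x,t,s)=\sigma^2\int_0^sd\tau\sum_y\E\big[a_{x,t}(y,\tau)\,a_{0,s}(y,\tau)\big],
\end{equation}
where
\begin{equation}\label{adef}
a_{x,t}(y,\tau)=V_\tau(y)\,\E_\tau\Big[\frac{Y_\tau(x,t|y)}{Z(x,t)}\Big]\in[0,1].
\end{equation}
In particular $C\ge0$.

The variables $V$, $Y$, and $Z$ are nondecreasing functions of finitely many
independent Brownian increments. By the Harris inequality, a nondecreasing and a
nonincreasing function of such variables are negatively correlated. Applied to the
increments after time $\tau$, it gives
$a_{x,t}\le V_\tau(y)G_{t-r}(x-y)H_{x,t}$ with $H_{x,t}=\E_\tau[1/Z(x,t)]$. Since
also $a_{x,t}\le1$,
\begin{equation}
a_{x,t}(y,\tau)\le\min\{1,V_\tau(y)G_{t-r}(x-y)\}\,(1+H_{x,t}).
\end{equation}
The first factor is nondecreasing in the increments before $\tau$, and the second
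is nonincreasing. A second use of the Harris inequality therefore separates the
factor $\E[(1+H_{x,t})(1+H_{0,s})]$ in \Eq{CO}. This factor is bounded by
\Eq{neg}.

By (b), $\Prob(V_\tau(y)>u)\lesssim u^{-p^*}$ uniformly in $\tau$. For
$0\le g\le1$ this implies $\E[V\min(1,gV)]\lesssim J(g)$, where $J(g)$ equals $g$,
$g\ln(e/g)$, and $g^{p^*-1}$ in the three cases of \Eq{psi}. With $\Delta=t-s$ and
$n=s-r$ we obtain
\begin{equation}\label{up}
C(x,t,s)\lesssim\sum_{n=0}^{s-1}\sum_y\min\Big\{G_{n+\Delta}(x-y)J(G_n(y)),\
G_n(y)J(G_{n+\Delta}(x-y))\Big\}.
\end{equation}
\Eq{heat} gives
\begin{equation}\label{Jsum}
\sum_y\Big(1+\frac{|y|^2}{n+1}\Big)J(G_n(y))\lesssim\frac{\psi(n+1)}{n+1},
\end{equation}
and the sum of the right side over $n<m$ is at most $\psi(m)$. We now use the
first entry of the minimum in \Eq{up}, together with
$\sum_x|x|^2G_m(x-y)=m+|y|^2$. For all $\sigma\le\sigma_c$ this yields
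\begin{align}
\sum_x\big(1+|x|^2/t\big)\,C(x,t,s)&\lesssim\psi(s)&&(t\ge s),\label{U1}\\
C(x,t,s)&\lesssim t^{-d/2}\psi(s)&&(t\ge2s).\label{U2}
\end{align}

Two consequences will be used in both theorems. First, $C$ is even in $x$ and
$\cos\vartheta\ge1-\vartheta^2/2$, so \Eq{U1} gives
\begin{equation}\label{qdep}
0\le\hat C(0,t,s)-\hat C(q,t,s)\lesssim|q|^2t\,\psi(s).
\end{equation}
Second, let $t\ge2s$ and $f=\hat C(0,t,s)/\psi(s)$. By \Eq{U2}, a ball of squared
radius $c\,tf^{2/d}\ge1$ carries at most half of $\sum_xC$ if $c$ is small.
Together with \Eq{U1} this shows that
\begin{equation}\label{xi}
tf^{2/d}\lesssim\xi^2(t,s)\lesssim t/f
\end{equation}
whenever $tf^{2/d}$ is large.

\section{Smooth phase}

Let $\sigma<\sigma_c$, so that $p^*>1+2/d$. Let $x,t,s,R,\ell$ be as in Theorem 1.
Since $R\le1+\Delta+t=1+2\Delta+s$, one has the alternative
\begin{equation}\label{alt}
\Delta\ge R/3\qquad\mbox{or}\qquad\ell\ge R/6\ \mbox{ and }\ 1+|x|^2\ge2R/3 .
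\end{equation}

We begin with the upper bound in \Eq{T1}. Terms with $n\ge\ell$ occur in \Eq{up}
only if $\ell=R$. By \Eq{Jsum} they contribute at most a constant times
$\sum_{n\ge R}n^{-d/2-1}\psi(n)\lesssim R^{-d/2}\psi(R)$, because $\psi$ grows with
an exponent below $d/2$.

Now consider $n<\ell$. In the first case of \Eq{alt} we have
$G_{n+\Delta}\lesssim R^{-d/2}$, and \Eq{Jsum} gives the claim. In the second case
at least one of $|y|$ and $|x-y|$ is $\ge|x|/2$. Since
$G_m(y)\lesssim(1+|y|^2)^{-d/2}$ for all $m$, the corresponding kernel is
$\lesssim R^{-d/2}$. We choose the entry of the minimum in which this kernel stands
outside $J$. The remaining sum is $\lesssim\psi(\ell+\Delta)\lesssim\psi(\ell)$.
This proves the upper bound.

For the lower bound fix $p$ such that
\begin{equation}\label{pchoice}
1+2/d<p<\min(p^*,2),\qquad\mbox{and}\quad2p>p^*+1+2/d\ \mbox{ if }p^*\le2 .
\end{equation}
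Put $\gamma=\frac d2(p-1)-1>0$. Appendix A extends (c) to all $x$ in the form
\begin{equation}\label{p2p}
\|W_n(x)\|_p\lesssim n^{-d/2}e^{-c_0|x|^2/n}\qquad(n\ge1).
\end{equation}
Fix an even integer $L\ge\max(2,4c_1/c_0)$. Then \Eqs{heat}{p2p} imply
\begin{equation}\label{dom}
\|W_n(x)\|_p\lesssim G_m(x)\qquad\mbox{if }Ln/2\le m\le13Ln\mbox{ and }m-n
\mbox{ is even.}
\end{equation}

In \Eq{CO} we keep only the terms for which $(y,r)$ lies in the box
\begin{equation}
\mathcal B=\{(y,r):\ \ell/2\le s-r<3\ell/4,\ |y|^2\le\ell,\ y\equiv s-r\}.
\end{equation}
For large $\ell$ it has $\asymp\ell^{1+d/2}$ points. In $\mathcal B$ one has
$r>\ell/4$ and $|x-y|^2\le4R$. By \Eq{alt} one also has $R/12\le t-r\le2R$.
Introduce the two martingales
\begin{equation}\label{Mdef}
M^{(1)}_\tau=\E_\tau Z(x,t+LR),\qquad M^{(2)}_\tau=\E_\tau Z(0,s+L\ell),
\end{equation}
and let $M^*$ be the maximum of both over the integer times $k\le s$.

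Abbreviate $Y=Y_\tau(x,t|y)$ and $Z=Z(x,t)$, and let $\|\cdot\|_{p,\tau}$ be the
$L^p$ norm conditional on $\F_\tau$. We apply H\"older's inequality first to
$Y=(Y/Z)^{1-1/p}(YZ^{p-1})^{1/p}$ and then to $YZ^{p-1}$. The result is
\begin{equation}\label{hold}
\E_\tau[Y/Z]\ge\frac{\E Y}{\|Z\|_{p,\tau}}
\Big(\frac{\E Y}{\|Y\|_p}\Big)^{1/(p-1)} .
\end{equation}
For $(y,r)\in\mathcal B$, \Eqs{heat}{p2p} give
$\E Y\asymp\|Y\|_p\asymp R^{-d/2}$. Minkowski's inequality and \Eq{dom} give
\[
\|Z\|_{p,\tau}\lesssim(G_{t+LR-r}*V_\tau)(x)=M^{(1)}_\tau .
\]
Hence $a_{x,t}\gtrsim R^{-d/2}V_\tau(y)/M^{(1)}_\tau$. In the same way
$a_{0,s}\gtrsim\ell^{-d/2}V_\tau(y)/M^{(2)}_\tau$. One more use of H\"older's
inequality removes the fractional time step:
\[
\E_{r-1}\frac{V_\tau(y)^2}{M^{(1)}_\tau M^{(2)}_\tau}\ge
\frac{\big(\E_{r-1}V_\tau(y)^{1/2}\big)^4}{M^{(1)}_{r-1}M^{(2)}_{r-1}}
\gtrsim\frac{U(y,r)^2}{M^{(1)}_{r-1}M^{(2)}_{r-1}} .
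\]
Consequently
\begin{equation}\label{S}
C(x,t,s)\gtrsim R^{-d/2}\ell^{-d/2}S,\qquad
S=\sum_{(y,r)\in\mathcal B}\E\frac{U(y,r)^2}{M^{(1)}_{r-1}M^{(2)}_{r-1}} .
\end{equation}
It remains to show that $S\gtrsim\ell^{d/2}\psi(\ell)$.

Let first $\sigma<\sigma_2$. Then $U$ has mean one and bounded variance, so
$\Prob(U\ge1/2)\gtrsim1$. Doob's inequality gives
$\Prob(M^*>\Lambda)\le2/\Lambda$. Choosing $\Lambda$ large, we get
$S\gtrsim|\mathcal B|\asymp\ell^{d/2}\psi(\ell)$.

For $\sigma\ge\sigma_2$ we use two estimates from Appendix B. For large $\ell$,
$(y,r)\in\mathcal B$, and $1\le u\le\ell^{d/2}$,
\begin{equation}\label{tail}
\Prob(U(y,r)\ge u)\gtrsim u^{-p^*},\qquad\Prob(M^*>2)\lesssim\ell^{-\gamma}.
\end{equation}
At $\sigma=\sigma_2$ take $u=\ell^{\gamma/2}$. Then
\[
\E[U^2;M^*\le2]\ge\E\min(U,u)^2-u^2\,\Prob(M^*>2)\gtrsim\ln\ell
\]
for large $\ell$. Hence $S\gtrsim|\mathcal B|\ln\ell$, as required.

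Finally let $\sigma_2<\sigma<\sigma_c$. Put $u=\ell^{d/2}$, call a point of
$\mathcal B$ a {\em peak} if $U(y,r)\ge u$, and let $N$ be the number of peaks. By
\Eq{tail},
\begin{equation}\label{EN}
\E N\gtrsim\delta_\ell,\qquad\delta_\ell=\ell^{1-\frac d2(p^*-1)} .
\end{equation}
A peak of this height can itself make the denominator in \Eq{S} large, so we must
show that most peaks occur before the denominator has grown. Let $r_0$ be the
earliest time in $\mathcal B$, and let $\Lambda\ge2$. Let $\kappa$ be the first
integer $k\in[r_0-1,s]$ at which one of the two martingales exceeds $\Lambda$, with
$\kappa=\infty$ if there is none. Let $N'$ be the number of peaks with $r>\kappa$.
Appendix B proves
\begin{equation}\label{late}
\Prob(M^*>v)\lesssim\delta_\ell\,v^{-p^*}\quad(v\ge2),\qquad
\E_kN'\lesssim\big(M^{(2)}_k\big)^p\quad\mbox{on }\{\kappa=k\},
\end{equation}
with constants that do not depend on $\Lambda$. Together these give
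\[
\E N'\lesssim\E\big[(M^*)^p;M^*>\Lambda\big]\lesssim\delta_\ell\Lambda^{p-p^*}.
\]
Since $p<p^*$, we can fix $\Lambda$ so that $\E N'\le\frac12\E N$. Each peak with
$r\le\kappa$ contributes at least $u^2/\Lambda^2$ to the sum in \Eq{S}. Therefore
$S\gtrsim\ell^d\delta_\ell=\ell^{d/2}\psi(\ell)$, and \Eq{T1} is proved.

For $t/2\le|x|^2\le t$ one has $R\asymp t$ and $s/2\le\ell\le s$. Summing \Eq{T1}
over these $x$ gives $\hat C(0,t,s)\gtrsim\psi(s)$. The remaining statements of
Theorem 1 now follow from Eqs.~(\ref{U1}), (\ref{qdep}), and (\ref{xi}).

\section{Roughening transition}

At $\sigma=\sigma_c$ result (c) is not available. However, the peaks that matter
are no longer very rare, and we can find them along a single trajectory.

Put $m_t(y,\tau)=\sum_xa_{x,t}(y,\tau)$. Summing \Eq{CO} over $x$ and using
translation invariance gives
\begin{equation}\label{mm}
\hat C(0,t,s)=\sigma^2\int_0^sd\tau\ \E\big[m_t(0,\tau)\,m_s(0,\tau)\big].
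\end{equation}
We rewrite this with the standard spine construction (see, e.g.,
Ref.~\cite{JLcrit}). Let $X$ be a simple random walk from the origin, independent
of the noise. Let $\tilde\Prob$ be the joint law of walk and noise, weighted by
$\prod_{j\le t}w(X_j,j)$. Under $\tilde\Prob$ the walk keeps its law. Given the
walk, $B_y$ has drift $\sigma$ during $(j-1,j)$ if $X_j=y$, and no drift
otherwise.

Fix $\vartheta\in(0,1)$ and put $\tau_r=r-1+\vartheta$. Let $\mathcal G_r$ be
generated by $\F_{\tau_r}$ and $X_1,\dots,X_r$. Let $\Phi(y)\ge0$ be any
$\F_{\tau_r}$-measurable field that is covariant under spatial translations. We sum
over the value $y$ of $X_r$ and translate $y$ to the origin. The sum then runs over
the starting point of the walk, and gives
\begin{equation}\label{palm}
\tilde\E\,\Phi(X_r)=\E\big[V_{\tau_r}(0)\,\Phi(0)\big].
\end{equation}
The same computation at integer times shows that $Z(X_r,r)$ has the size-biased law
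of $Z(0,r)$. By (b) and \Eq{neg}, for every $k>0$ and uniformly in $r$,
\begin{equation}\label{tight}
\tilde\Prob\big(Z(X_r,r)>\Lambda\big)\lesssim\Lambda^{1-p^*},\qquad
\tilde\Prob\big(Z(X_r,r)<1/\Lambda\big)\lesssim\Lambda^{-k}.
\end{equation}

For $\bar t\in\{s,t\}$ and $r\le s$ define
\[
\phi_{\bar t}(r)=\tilde\E\big[1/Z(X_{\bar t},\bar t)\,\big|\,\mathcal G_r\big].
\]
Given $\mathcal G_r$, the continuations of the walk that end at $(x,\bar t)$ have
total weight $Y_{\tau_r}(x,\bar t|X_r)$. So \Eq{adef} shows that
$m_{\bar t}(X_r,\tau_r)=V_{\tau_r}(X_r)\,\phi_{\bar t}(r)$. Using \Eq{palm} with
$\Phi=m_tm_s/V$, we can write \Eq{mm} as the exact identity
\begin{equation}\label{spine}
\hat C(0,t,s)=\sigma^2\int_0^1d\vartheta\ \tilde\E\sum_{r=1}^s
V_{\tau_r}(X_r)\,\phi_t(r)\,\phi_s(r).
\end{equation}

Let $\rho$ be the first time $r$ at which $U(X_r,r)\ge u$. Appendix C shows that
for every $\varepsilon>0$
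\begin{equation}\label{hit}
\tilde\Prob(\rho\le s)\ge\tfrac12\qquad\mbox{for }u=s^{1/(p^*-1)-\varepsilon}
\mbox{ and }s\ge s_0(\varepsilon).
\end{equation}
We keep only the term $r=\rho$ in \Eq{spine} and bound its three factors.

The event $\{\rho=r\}$ is determined by $\F_{r-1}$ and $X_1,\dots,X_r$. Given
these, $\ln w^-_{\tau_r}(X_r)$ is Gaussian with positive mean under $\tilde\Prob$.
Therefore
\[
\tilde\Prob\big(\rho\le s,\ V_{\tau_\rho}(X_\rho)\ge u\big)\ge\tfrac14 .
\]
Next, $\phi_{\bar t}(r)<1/(2\Lambda)$ implies
$\tilde\Prob(Z(X_{\bar t},\bar t)>\Lambda\,|\,\mathcal G_r)>1/2$. Since
$\{\rho=r\}\in\mathcal G_r$, Markov's inequality and a sum over $r$ give
\[
\tilde\Prob\big(\rho\le s,\ \phi_{\bar t}(\rho)<1/(2\Lambda)\big)\le
2\,\tilde\Prob\big(Z(X_{\bar t},\bar t)>\Lambda\big).
\]
By \Eq{tight} the right side is at most $1/16$ for a suitable $\Lambda$ that does
not depend on $s$, $t$, or $\vartheta$.

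With probability at least $1/8$ the sum in \Eq{spine} is thus at least
$u/(4\Lambda^2)$. Since $1/(p^*-1)=d/2$ at $\sigma_c$, we conclude that
\begin{equation}
\hat C(0,t,s)\ge\frac{\sigma_c^2}{32\Lambda^2}\,s^{d/2-\varepsilon}
\qquad\mbox{for all }t\ge s\ge s_0(\varepsilon).
\end{equation}
Here $\varepsilon$ is arbitrary, and $\psi(s)=s^{d/2}$ at $\sigma_c$. Equations
(\ref{U1}), (\ref{qdep}), and (\ref{xi}) now complete the proof of Theorem 2.

\section{Summary and discussion}

For the growth rule of \Eq{model} in $d\ge3$ the following has been proved.
\begin{enumerate}
\item For every $\sigma\le\sigma_c$ the zero-momentum correlation function is
$s^{\theta+o(1)}$ as $s\to\infty$, uniformly in $t\ge s$, and the dynamic exponent
is $z=2$. The case $t=s$ defines $\alpha$ through \Eq{scal}. The uniformity in $t$
is then the relation $\theta=(d+2\alpha)/z$. The exponents are
\[
\begin{array}{l|c|c}
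\mbox{noise strength}&\theta&2\alpha\\ \hline
\sigma<\sigma_2&1&2-d\\
\sigma=\sigma_2&1\ \mbox{(logarithmic factor)}&2-d\\
\sigma_2<\sigma<\sigma_c&1+\frac d2(2-p^*)&d+2-dp^*\\
\sigma=\sigma_c&d/2&0
\end{array}
\]

\item At the roughening transition $\alpha+z=2$ and $\theta=(d+4)/z-2$. This
establishes the main prediction of Ref.~\cite{Krech} at a critical point in every
dimension $d\ge3$.

\item Between $\sigma_2$ and $\sigma_c$ neither of the two values allowed in
Ref.~\cite{Krech} applies. The interface is smooth, but $\theta$ increases
continuously and strictly through the whole interval $(1,d/2)$. By Appendix A,
$\theta\ge1+\frac d2(1-\sigma_2^2/\sigma^2)$ in this range.

\item Below $\sigma_c$, \Eq{T1} describes short and long times by one formula. For
$t\ge2s$ and even $t-s$ it gives $C(0,t,s)\asymp\psi(s)\,t^{-d/2}$, that is,
$\lambda_C=d$. For $t=s$ and $\sigma>\sigma_2$ it gives
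$C(x,t,t)\asymp|x|^{d+2-dp^*}$ for $\ell_0\le|x|^2\le t$ on the even sublattice.
This decay is slower than the EW law $|x|^{2-d}$.
\end{enumerate}

The results do not cover the rough phase $\sigma>\sigma_c$ or the dimension $d=2$,
and \Eq{Krech} is not proved here in those cases. At $\sigma_c$ we have not
determined the factor $s^{o(1)}$, and the lower bound is in momentum space only.
Between the two thresholds $p^*$ is not known in closed form. Theorem 1 does,
however, tie $\theta$ to the tail of the height distribution at a single site, so
the relation can be tested by two independent measurements.

\setcounter{section}{0}
\renewcommand{\thesection}{Appendix \Alph{section}:}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{Moment bounds}

{\em Monotonicity of $p^*$.} Hypercontractivity was used for this purpose in
Ref.~\cite{Jllt}, for noise with finitely many values. The Gaussian case is
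simpler. Let $\sigma'<\sigma\le\sigma_c$. The Ornstein-Uhlenbeck operator with
correlation $\sigma'/\sigma$ maps the weight $w$ at $\sigma$ to the weight at
$\sigma'$. Since $W_n$ is multilinear in the weights, it also maps $W_n^{\sigma}$
to $W_n^{\sigma'}$. Nelson's inequality \cite{Nelson} gives
$\|W_n^{\sigma'}\|_{p'}\le\|W_n^{\sigma}\|_p$ when
$\sigma'^2(p'-1)=\sigma^2(p-1)$. Thus $\sigma^2(p^*-1)$ is nonincreasing, and $p^*$
is strictly decreasing on $(0,\sigma_c]$. In particular
$p^*-1\le\sigma_2^2/\sigma^2$ for $\sigma\ge\sigma_2$.

{\em Negative moments.} Lower tail bounds for $W_n$ are known \cite{CH,JN}. For
completeness we give a short proof based on the argument of Ref.~\cite{PV}. The
function $\ln W_n$ is convex in $\omega$. By Ehrhard's inequality \cite{Ehrhard},
\[
\chi(v)=\mathcal N^{-1}\big(\Prob(\ln W_n\le v)\big)
\]
is concave, where $\mathcal N$ is the standard normal distribution function.
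Markov's inequality gives $\chi(\ln2)\ge0$. Since $\inf_nW_n>0$ almost surely,
there is $v_0>0$ with $\chi(-v_0)\le-1$ for all $n\ge1$. By concavity,
$\chi(-v_0-v)\le-v/(v_0+\ln2)$ for $v\ge0$. Hence $\ln W_n$ has a Gaussian lower
tail, uniformly in $n$. This proves \Eq{neg}, because $Z(x,t)$ has the law of
$W_{t-1}$ times an independent weight $w$.

{\em Proof of \Eq{p2p}.} For $|x|\le bn$ use (c) and \Eq{heat}. For $|x|>bn$ choose
$p'\in(p,p^*)$ and interpolate between $L^1$ and $L^{p'}$. For some $\varpi>0$,
\[
\|W_n(x)\|_p\le G_n(x)^{\varpi}\,\|W_n\|_{p'}^{1-\varpi}
\lesssim e^{-c'|x|^2/n}.
\]
Since $|x|^2/n>b^2n$, half of the exponent is enough to supply the factor
$n^{-d/2}$.

\section{Martingale estimates}

We use the von Bahr-Esseen inequality \cite{BE}, which states that
$\E|\sum_iD_i|^p\le2\sum_i\E|D_i|^p$ for martingale differences $D_i$ and
$1\le p\le2$. Sites are ordered by time, and arbitrarily within each time.

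{\em Proof of \Eq{tail}.} One has
\[
W_\infty-W_n=\sum_{j>n}\sum_x\frac{W_j(x)}{w(x,j)}\,\big(w(x,j)-1\big),
\]
where $W_j(x)/w(x,j)$ is $\F_{j-1}$-measurable. By \Eq{p2p},
\[
\E|W_\infty-W_n|^p\lesssim\sum_{j>n}\sum_x\E W_j(x)^p\lesssim
\sum_{j>n}j^{-1-\gamma}\lesssim n^{-\gamma}.
\]
In $\mathcal B$ the variable $U(y,r)$ has the law of $W_n$ with $n>\ell/4-1$.
Therefore
\[
\Prob(U\ge u)\ge\Prob(W_\infty>2u)-O(u^{-p}\ell^{-\gamma}).
\]
By (b) the first term is $\gtrsim u^{-p^*}$. For $u\le\ell^{d/2}$ the ratio of the
second term to the first is $\lesssim\ell^{\frac d2(p^*-p)-\gamma}$. This tends to
zero by \Eq{pchoice}, which proves the first estimate.

Next, \Eq{SHE} gives
\begin{equation}\label{Mexp}
M^{(i)}_k=1+\sum_{r\le k}\sum_yg_i(y,r)\,U(y,r)\,\big(w(y,r)-1\big),
\end{equation}
with $g_1(y,r)=G_{t+LR-r}(x-y)$ and $g_2(y,r)=G_{s+L\ell-r}(y)$. For every
$p'>1+2/d$,
\begin{equation}\label{gsum}
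\sum_{r\le s}\sum_yg_i(y,r)^{p'}\lesssim\sum_{n\ge\ell}n^{-\frac d2(p'-1)}
\lesssim\ell^{1-\frac d2(p'-1)} .
\end{equation}
Taking $p'=p$ we find $\E|M^{(i)}_s-1|^p\lesssim\ell^{-\gamma}$. Doob's inequality
then gives the second estimate in \Eq{tail}.

{\em Proof of \Eq{late}.} Now $1+2/d<p^*<2$. By (b) the predictable coefficient
$A=g_iU$ in \Eq{Mexp} satisfies
\[
\Prob(A>v)\lesssim g_i^{p^*}v^{-p^*},\qquad
\E[A^2;A\le v]\lesssim g_i^{p^*}v^{2-p^*}.
\]
By \Eq{gsum}, the probability that some coefficient exceeds $v$ is
$\lesssim\delta_\ell v^{-p^*}$. If none does, $M^{(i)}-1$ agrees with the
martingale obtained by deleting all terms with $A>v$. That martingale has variance
$\lesssim\delta_\ell v^{2-p^*}$. Doob's inequality at the level $v/2$ completes the
first bound in \Eq{late}.

For the second bound let $\kappa=k$, and consider $(y,k+n)\in\mathcal B$ with
$n\ge1$. For large $\ell$ we have $n\le s-k\le\ell$. We propagate $Z(\cdot,k)$ by
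$n$ steps and use Minkowski's inequality and \Eq{p2p}:
\begin{equation}\label{prop}
\|U(y,k+n)\|_{p,k}\lesssim\sum_{y'}Z(y',k)\,n^{-d/2}e^{-c_0|y-y'|^2/n}.
\end{equation}
Only sites with $|y-y'|_1\le n$ and $y-y'\equiv n$ enter the sum. They satisfy
$y'\equiv s-k$ and $|y'|_1\le2\ell$, as well as $|y'|^2\le2|y-y'|^2+2\ell$. The
lower bound in \Eq{heat} and the choice of $L$ therefore give
\[
g_2(y',k)\gtrsim\ell^{-d/2}e^{-2c_1|y-y'|^2/(L\ell)}\ge
u^{-1}e^{-c_0|y-y'|^2/(2n)},\qquad u=\ell^{d/2}.
\]
Put $\varphi_n(y)=n^{-d/2}e^{-c_0|y|^2/(2n)}$ and $Q(y')=g_2(y',k)Z(y',k)$, so that
$\|Q\|_{\ell^1}=M^{(2)}_k$. \Eq{prop} becomes
$\|U(y,k+n)\|_{p,k}\lesssim u\,(\varphi_n*Q)(y)$. Markov's and Young's inequalities
now yield
\[
\E_kN'\lesssim\sum_{n\ge1}\|\varphi_n*Q\|_{\ell^p}^p\le
\big(M^{(2)}_k\big)^p\sum_{n\ge1}\|\varphi_n\|_{\ell^p}^p
\lesssim\big(M^{(2)}_k\big)^p\sum_{n\ge1}n^{-1-\gamma}.
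\]
The last sum converges, which proves the second bound.

\section{Peaks along the spine}

We prove \Eq{hit} by adapting the block argument of Sec.~4 of Ref.~\cite{JLcrit},
where it is used in the strong disorder phase.

Fix a small $\delta>0$. By (b) there are $v>1$ and an integer $T$ such that
\[
\Prob\big(\max\nolimits_{n\le T,\,x}W_n(x)\ge v\big)\ge v^{-p^*-\delta}.
\]
On this event, restart the polymer at the first time the level $v$ is reached, and
at the first such site in a fixed order. The later noise is independent of the
past, and $W_{n+m}(x')\ge W_n(x)K(x',n+m|x,n)$. Iterating $j$ times gives
\begin{equation}
\Prob\big(\max\nolimits_{n\le jT,\,x}W_n(x)\ge v^j\big)\ge v^{-j(p^*+\delta)}.
\end{equation}
Let $(x_*,n_*)$ be the first point at which the level $v^j$ is reached. By the
definition of $\tilde\Prob$,
\begin{equation}\label{block}
\tilde\Prob\big(n_*\le jT,\ X_{n_*}=x_*\big)=\E\big[W_{n_*}(x_*);\,n_*\le jT\big]
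\ge v^{-j(p^*-1+\delta)}.
\end{equation}

Take the largest $j$ for which the right side is at least $s^{\delta-1}$. Then
$jT=O(\ln s)$ and
\[
v^j\ge v^{-1}s^{(1-\delta)/(p^*-1+\delta)}.
\]
Inside $[0,s-1]$ choose $\lfloor(s-1)/(jT)\rfloor$ consecutive time intervals of
length $jT$, with starting times $r_i$. Under $\tilde\Prob$, the walk and the noise
in these intervals, seen from the points $(X_{r_i},r_i)$, are independent and
identically distributed. By \Eq{block}, each interval contains a time $r$ with
\[
K(X_r,r|X_{r_i},r_i)\ge v^j
\]
with probability at least $s^{\delta-1}$. The number of intervals is of order
$s/\ln s$, so the probability that at least one of them does tends to one.

By \Eq{tight} with $k=2/\delta$ and a union bound, the probability that
$Z(X_{r_i},r_i)\ge s^{-\delta}$ for all $i$ also tends to one. On the intersection
of the two events there is a time $r\le s-1$ with
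\[
U(X_{r+1},r+1)\ge\frac{Z(X_r,r)}{2d}\ge
\frac{Z(X_{r_i},r_i)\,K(X_r,r|X_{r_i},r_i)}{2d}\ge\frac{s^{-\delta}v^j}{2d}.
\]
If $\delta$ is small in terms of $\varepsilon$, the right side exceeds
$s^{1/(p^*-1)-\varepsilon}$ for large $s$. None of these probabilities depends on
$t$, and \Eq{hit} follows.

\end{document}
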